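# The Alternating-Time μ-Calculus With History-Dependent Explicit Strategies

Claude

*Autonomous unpublished manuscript*

**Abstract.** Alternating-time temporal logic with explicit strategies (ATLES) and its fixpoint extension, the AMCDES, describe what a coalition can enforce while other agents are committed to named strategies. The known decision procedures require these strategies to be history-free, and the history-dependent case has been open since ATLES was introduced in 2007. We extend the AMCDES with history-dependent strategies and with operators that start a named or an existentially chosen strategy during a play. The complexity of the resulting logic depends on whether a strategy may be set aside and used again later. If it may not, satisfiability is ExpTime-complete and one bit of memory suffices. This case includes history-dependent ATLES, nested counterfactual commitments, and the part of ATL with strategy contexts in which only existentially chosen strategies persist. If it may, satisfiability stays decidable under two stratification conditions and is $(k+1)$-ExpTime-complete at nesting depth $k$. Dropping either condition makes it undecidable. We also show that model checking under open interpretation is PSpace-complete for history-dependent ATLES, and undecidable once commitments can begin at different times. The upper bounds for satisfiability rest on two constructions: one records in each move the origin of the strategy being followed, and the other merges concurrently running strategies in order of age.

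## 1 Introduction

Alternating-time temporal logic (ATL) [3] expresses that a coalition can enforce a temporal goal whatever the other agents do. Often some of these agents are known to follow a protocol. ATL with explicit strategies (ATLES) [20] therefore lets them commit to named strategies. Humml, Schröder and Pattinson [13] added fixpoints and disjunctions of commitments, and proved that the resulting *alternating-time μ-calculus with disjunctive explicit strategies* (AMCDES) has an ExpTime-complete satisfiability problem.

These results concern strategies that see only the current state. Protocols, however, usually have memory, and memory changes the logic. A strategy that has been running for a while may behave differently from the same strategy started afresh, so the usual unfolding laws fail. As observed in [13, Section 2], all technical results on ATLES in [20] are confined to the history-free semantics, and the complexity of history-dependent model checking has remained open. There is reason to expect difficulties. At any point of a play, unboundedly many copies of one strategy may be running, and related logics with persistent strategies are undecidable [19, 15].

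We study an extension of the AMCDES in which strategies are history-dependent. It has two *start operators*: $\downarrow\! X$ starts the strategies named in $X$, and $\exists X$ chooses new strategies for these names. We call a formula *loyal* if, roughly, an agent that stops following a strategy never returns to it without a restart. *Stratified* formulae may suspend and resume strategies, as is needed to express subgame perfection, but obey two restrictions on start operators. Our main results are as follows.

| Formulae | Satisfiability |
|---|---|
| loyal | ExpTime-complete (Theorem 4.1) |
| stratified, of depth $k\ge1$ | $(k+1)$-ExpTime-complete (Theorem 6.1) |
| either stratification condition dropped | undecidable (Theorem 7.1) |

Both decidable classes have the finite model property. The first row settles satisfiability for history-dependent ATLES, with or without disjunctive commitments. We also settle its model checking problem, which is PSpace-complete. For loyal formulae in general, model checking is undecidable, although satisfiability is in ExpTime (Theorem 2.9).

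Our satisfiability algorithms are reductions to the history-free logic and use the theorem of [13] as a black box. They inherit its conventions: the set of agents is fixed, and modalities involving all agents are non-disjunctive. Universally quantified strategies occur only inside coalition modalities and do not persist.

**Related Work.** Counterfactual ATL [12] has commitments that last throughout a subformula. Quantified strategies persist in ATL with irrevocable strategies [2] and in ATL with strategy contexts [5]. Satisfiability of the latter is undecidable [19]. It becomes decidable, with non-elementary complexity, over turn-based structures or for a bounded set of moves [14]. We restrict the formulae instead of the structures.

Satisfiability of Strategy Logic is undecidable [15] (see [16] for its exact complexity), while its one-goal fragment is 2ExpTime-complete [15]. Acar et al. [1] found a flat fragment whose satisfiability problem is easier than its model checking problem. The decidable logic of coalitional goal assignments [8] shares a strategy profile among several goals, but does not pass it on to nested state formulae.

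Several ideas used below have precedents. Separate copies of moves and successors for different strategies appear in satisfiability proofs for ATL* [17] and one-goal Strategy Logic [15]. Ordering by age is familiar from appearance records [11] and determinization [22]. Our non-elementary lower bound adapts the yardsticks of Sistla, Vardi and Wolper [18]. The PSpace bounds follow the pattern known from strategy interaction logic [21] and generalized reachability games [9].

**Organization.** Section 2 defines the logic and its fragments, and Section 3 recalls the tools we need. Section 4 treats loyal formulae. Section 5 develops the merging construction, which Section 6 applies to stratified formulae. Section 7 proves undecidability. The proofs on model checking are in Appendix A.

## 2 AMC With History-Dependent Explicit Strategies

Fix a finite non-empty set $\Sigma$ of agents, supplies of atoms and fixpoint variables, and pairwise disjoint infinite sets $M_j$ of *names*, one for each agent $j$.

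**Definition 2.1.** Formulae are given by

$$\phi::=p\mid\neg p\mid x\mid\top\mid\bot\mid\phi\land\phi\mid\phi\lor\phi\mid[C,O]\phi\mid\langle C,O\rangle\phi\mid\mu x.\phi\mid\nu x.\phi\mid\ \downarrow\! X.\phi\mid\exists X.\phi .$$

Here $X$ is a finite set of names, $C\subseteq\Sigma$, and $O$ is a finite non-empty subset of $\prod_{j\in D}M_j$ for a coalition $D=\mathit{Ag}(O)$ disjoint from $C$. If $C\cup D=\Sigma$, then $O$ must be a singleton. We omit set brackets around singletons. Variables are guarded by modalities, and each is bound only once. A formula is *closed* if it has no free fixpoint variables, and *plain* if it has no start operators $\downarrow\! X$, $\exists X$.

The plain formulae are those of the AMCDES. We write $\Box$ and $\Diamond$ for the modalities with $C=\mathit{Ag}(O)=\emptyset$, and $AG\,\phi$ for $\nu x.(\phi\land\Box x)$. Closed formulae without $\exists$ are negated by dualizing, with $\downarrow\! X$ self-dual.

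**Definition 2.2.** A *game structure* has a set $W$ of states. Each state $w$ has a set of true atoms, a finite non-empty set of moves for each agent, and an outcome function $f^w$ from joint moves to states. A *history from $w$* is a finite path that begins at $w$ and follows outcomes. A *strategy from $w$* for agent $j$ maps each such history to a move of $j$ at its last state.

An *assignment at $w$* maps each name in $M_j$ to a strategy from $w$ for $j$. For an assignment $g$ at $w$ and an outcome $w'$, the *residual* $g/w'$ is the assignment at $w'$ given by $(g/w')(m)(h)=g(m)(wh)$. We write $g/h$ for the iterated residual along a history $h$.

A *model* is a game structure with an *interpretation* $\iota$, which gives an assignment $\iota^w$ at every state $w$. It is *history-free* if $\iota^w(m)(h)$ depends only on $m$ and the last state of $h$.

Formulae are evaluated at *configurations* $(w,g)$, where $g$ is an assignment at $w$. A joint move $a$ is *admissible for $O$* if there is $o\in O$ with $a_j=g(o_j)(w)$ for all $j\in\mathit{Ag}(O)$. It leads to the configuration $(w',g/w')$, where $w'=f^w(a)$. Atoms are read at $w$, and fixpoints are taken over sets of configurations. At $(w,g)$,

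- $[C,O]\phi$ holds if $C$ has a joint move all of whose admissible extensions lead to $\phi$;
- $\langle C,O\rangle\phi$ holds if every joint move of $C$ has an admissible extension leading to $\phi$;
- $\downarrow\! X.\phi$ holds if $\phi$ holds after $g$ is replaced by $\iota^w$ on $X$;
- $\exists X.\phi$ holds if $\phi$ holds after some change of $g$ on $X$.

A closed formula holds at a state $w$ if it holds at $(w,\iota^w)$. For plain formulae over history-free models, this is the semantics of [13].

**Remark 2.3.** The configurations of a model form a history-free model, in which the name $m$ denotes the move $g(m)(w)$ at $(w,g)$. Hence a plain formula that holds at some configuration has a history-free model.

For a modality $\heartsuit$, we abbreviate

$$G_\heartsuit\,\alpha=\alpha\land\heartsuit\,\nu x.(\alpha\land\heartsuit x),\qquad \alpha\,U_\heartsuit\,\beta=\beta\lor\bigl(\alpha\land\heartsuit\,\mu x.(\beta\lor(\alpha\land\heartsuit x))\bigr).$$

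These are the usual fixpoints, unfolded once.

**Example 2.4 (ATLES).** Under the history-dependent semantics, $\langle\!\langle C,O\rangle\!\rangle\psi$ holds at $w$ if $C$ has strategies enforcing the path formula $\psi$, provided that $\mathit{Ag}(O)$ plays in each step one of the joint moves that $\iota^w$ prescribes for $O$. The path formula is $\bigcirc\alpha$, $G\alpha$ or $\alpha U\beta$. Singleton $O$ gives ATLES, and general $O$ gives the logic called ATLDES in [13].

Let $X$ be the set of names in $O$ and $\heartsuit=[C,O]$. The fixpoint characterization of ATL [3], applied to the tree of histories from $w$, translates the three cases to

$$\downarrow\! X.\heartsuit\alpha,\qquad \downarrow\! X.G_\heartsuit\alpha,\qquad \downarrow\! X.(\alpha\,U_\heartsuit\,\beta).$$

Memory matters here. The formula $\langle\!\langle\emptyset,m\rangle\!\rangle Gp\land\langle\!\langle\emptyset,m\rangle\!\rangle\bigcirc\neg\langle\!\langle\emptyset,m\rangle\!\rangle\bigcirc p$ is satisfiable, but has no history-free model.

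**Example 2.5 (Nested commitments).** Counterfactual ATL [12] has formulae "if $j$ commits to $m$, then $\phi$". With memory, we read this as $\downarrow\! m.\phi$. Inside $\phi$, the quantifier $\langle\!\langle C\rangle\!\rangle$ uses the modality $[C\setminus\mathit{Ag}(\rho),\rho]$, where $\rho$ lists the innermost commitment of each committed agent.

In ATL with strategy contexts [5, 14], the quantifier $\langle\!\cdot A\cdot\!\rangle\psi$ puts new strategies for $A$ into the context and requires $\psi$ on all outcomes of the context. A further operator releases agents from the context. Call a quantifier *transient* if, in the state formulae below it, the agents in $A$ are released or rebound before any temporal operator is evaluated.

Formulae in which every negatively occurring quantifier is transient translate into our logic. Take one name $m_j$ per agent and put $\rho_D=(m_j)_{j\in D}$. If $D$ is the set of agents in the context, a positive $\langle\!\cdot A\cdot\!\rangle G\alpha$ becomes

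$$\exists\{m_j\mid j\in A\}.\,G_{[\emptyset,\rho_{D\cup A}]}\,\alpha .$$

A negative occurrence is an ordinary ATL quantifier, and becomes the dual of $G_{[A,\rho_{D\setminus A}]}\alpha$. The other temporal operators are treated likewise.

**Example 2.6 (Equilibria).** Let agent $j$ want to reach $p_j$, and put

$$\mathsf{NE}=\bigwedge_{j}\Bigl((\top\,U_{[\emptyset,\rho_\Sigma]}\,p_j)\lor\neg(\top\,U_{[\{j\},\rho_{\Sigma\setminus\{j\}}]}\,p_j)\Bigr).$$

With $X=\{m_j\mid j\in\Sigma\}$, the formula $\exists X.\mathsf{NE}$ states that there is a Nash equilibrium. The formula $\exists X.AG\,\mathsf{NE}$ asks for a profile that is an equilibrium after every history, including those on which agents have deviated from it.

In measuring size, a closed formula that is the argument of several modalities may be written only once. The translations above are then polynomial. Indeed, unfolding duplicates only the part of a subformula above its outermost modalities.

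We now define the two fragments. Subformulae are understood as occurrences. Add to the syntax tree an edge from each variable to its fixpoint formula. A name $m$ is *live* at $\psi$ if some path from $\psi$ to a modality mentioning $m$ contains no start operator binding $m$.

The *source* $s_j(\psi)$ of agent $j$ at $\psi$ is found by ascending from the parent of $\psi$ to the first modality or the first start operator binding a name of $j$. It is $\mathsf{new}$ if we stop at a $\downarrow$-operator. It is the subformula $t$ if we stop at an $\exists$-subformula $t$. Otherwise it is $\mathsf{run}$. These values are called *tags*.

**Definition 2.7.** A closed formula is *loyal* if no name is live at its root and the following hold.

- **(L1)** A start operator that binds a name of $j$ binds all names of $j$ that are live at its argument.
- **(L2)** If a name of $j$ is live at the argument of $[C,O]$ or $\langle C,O\rangle$, then $j\in\mathit{Ag}(O)$.
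- **(L3)** If a name of $j$ is live at a fixpoint formula or variable $\psi$, then $s_j(\psi)=\mathsf{run}$.

The essential condition is (L2): an agent whose strategy will be needed later must be committed now. Condition (L3) separates the first move of a strategy from the loop governing its later moves.

The translations in Examples 2.4 and 2.5 are loyal, as is $\exists X.\mathsf{NE}$. The history-free AMCDES embeds into the loyal fragment by restarting, in front of each modality, the names it mentions. The formula $\exists X.AG\,\mathsf{NE}$ violates (L2).

**Definition 2.8.** A closed formula is *stratified* if the following hold.

- **(S1)** The argument of every start operator is closed.
- **(S2)** No name is live at any subformula $\downarrow\! X.\psi$.

Its *depth* is one plus the maximal nesting of those start operators at which some name is live.

Thus $\exists X.AG\,\mathsf{NE}$ is stratified of depth 1.

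**Model Checking.** Model checking under *open interpretation* [20] asks whether a given finite game structure has an interpretation under which a given formula holds at a given state. Outcome functions are given as tables.

**Theorem 2.9.** *Consider model checking under open interpretation.*

1. *For history-dependent ATLES and ATLDES, the problem is in PSpace, and it is PSpace-hard with two agents and one name.*
2. *For loyal formulae it is undecidable, already for counterfactual ATL with three agents and two names.*

The proof is in Appendix A.

## 3 Preliminaries: Evaluation Games

The *evaluation game* has positions $(w,g,\psi)$, with $(w,g)$ a configuration and $\psi$ a subformula. Eloise moves at $\lor$ and $\exists X$, and Abelard moves at $\land$. The operator $\downarrow\! X$ updates $g$. A fixpoint formula leads to its body, and a variable leads to its fixpoint formula. At $[C,O]\psi$, Eloise picks a joint move of $C$ and Abelard picks an admissible extension. At $\langle C,O\rangle\psi$ the roles are exchanged.

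Eloise wins a finite play if it ends at a true literal or at $\top$. She wins an infinite play if the outermost variable unfolded infinitely often is bound by $\nu$.

Start operators are ordinary modalities on the graph of configurations, so the standard theory applies [10]. A closed formula holds exactly where Eloise wins, and she has one positional strategy that wins from her entire winning region. The moves of the game never consult a name that is not live, so we may restrict $g$ to the names live at $\psi$.

We use the following result.

**Theorem 3.1 ([13, Section 6], with [7]).** *It is decidable in exponential time whether a closed plain formula has a history-free model. If it has one, then it has a finite one.*

The definitions in [13] mention only finite models. The proof there applies the tableau theorem of [7], which covers arbitrary state sets and produces finite models.

Our size convention does not affect this bound. Replace each shared subformula $\theta$ by a fresh atom $q_\theta$ and add the conjunct $AG(q_\theta\to\theta)$, making the same replacements inside $\theta$. By monotonicity, this preserves satisfiability.

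## 4 Loyal Satisfiability

In a given model, many copies of a strategy may agree on a history and then diverge. When constructing a model, we can give each copy its own duplicates of moves, leading to its own duplicates of states. A history then determines which copy each agent is following. By loyalty, the other copies no longer matter.

For loyal $\phi$, define the plain formula $\phi^\flat$ as follows. In each modal subformula $\psi$, replace every name $m\in M_j$ in its leading modality by a fresh name $m^{t}$ of $j$, where $t=s_j(\psi)$. Then delete all start operators. The search for a source stops at modalities, so this translation respects sharing and takes polynomial time.

**Theorem 4.1.** *A loyal formula $\phi$ is satisfiable if and only if $\phi^\flat$ has a history-free model. Hence loyal satisfiability is ExpTime-complete. Every satisfiable loyal formula has a finite model in which the named strategies, and the witnesses for $\exists$, depend only on the current state and on whether they are making their first move.*

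*Proof.* We construct models in both directions.

**From $\phi^\flat$ to $\phi$.** Take a history-free model of $\phi^\flat$, and keep its game structure. Let $\sigma^w_{m,t}$ be the strategy from $w$ whose first move is the move named $m^t$, and whose later moves are those named $m^{\mathsf{run}}$. Its residual at an outcome $w'$ is $\sigma^{w'}_{m,\mathsf{run}}$.

Put $\iota^w(m)=\sigma^w_{m,\mathsf{new}}$. At an $\exists$-subformula $t$ and state $w$, let Eloise choose $\sigma^w_{m,t}$ for each bound name $m$. Then every position $(w,g,\psi)$ of a play satisfies

$$g(m)=\sigma^w_{m,s_j(\psi)}\quad\text{for all }m\in M_j\text{ live at }\psi .$$

This is vacuous initially. It is preserved at start operators by (L1), at variables by (L3), and at modalities by the description of residuals. The remaining moves do not change sources. Corresponding modalities of $\phi$ and $\phi^\flat$ therefore have the same admissible joint moves. Eloise wins for $\phi$ by copying her winning strategy for $\phi^\flat$.

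**From $\phi$ to $\phi^\flat$.** Take a model $S$ of $\phi$. Fix a positional strategy for Eloise, in the game restricted to live names, that wins from her entire winning region. Extend it arbitrarily to her losing positions. Only the finitely many names and tags arising from $\phi$ are considered below.

For a configuration $c=(w,g)$ we define an assignment $g^{c,t}$ for each tag $t$, and a partial assignment $g^c_\psi$ for each subformula $\psi$. Put $g^{c,\mathsf{run}}=g$ and $g^{c,\mathsf{new}}=\iota^w$. Put

$$g^c_\psi(m)=g^{c,s_j(\psi)}(m)\quad\text{for }m\in M_j\text{ live at }\psi .$$

For an $\exists$-subformula $t$, let $g^{c,t}$ be $g$ overwritten by Eloise's choice at $(w,g^c_t,t)$. This recursion is well founded, because the $\exists$-subformulae that are sources at $t$ lie strictly above $t$.

Every non-modal move from $(w,g^c_\psi,\psi)$ that respects Eloise's strategy leads to a position $(w,g^c_\chi,\chi)$. For start operators this follows from (L1), and for variables from (L3). The other cases are immediate.

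We now build a history-free model $S'$ whose states are the configurations $c=(w,g)$. The atoms of $c$ are those of $w$. The moves of $j$ at $c$ are its *original* moves at $w$, together with *tagged* moves $(m,t)$ for $m\in M_j$. The name $m^t$ denotes $(m,t)$. We *project* $(m,t)$ to the original move $g^{c,t}(m)(w)$, and each original move to itself.

The outcome of a joint move is $(w',g')$, where $w'$ is the outcome of its projection in $S$ and, for $m\in M_j$,

$$g'(m)=\begin{cases}(g^{c,t}/w')(m)&\text{if $j$ played a move with tag }t,\\ (g/w')(m)&\text{if $j$ played an original move.}\end{cases}$$

Eloise plays for $\phi^\flat$ in $S'$ by matching the position $(c,\psi^\flat)$ with a winning position $(w,g^c_\psi,\psi)$ in $S$. Such a match exists initially, since no name is live at $\phi$. We have seen that non-modal moves preserve it.

Let $\psi=\heartsuit\chi$, where $\heartsuit$ is $[C,O]$ or $\langle C,O\rangle$. In an admissible joint move of $S'$, the agents $j\in\mathit{Ag}(O)$ play $(o_j,s_j(\psi))$ for some $o\in O$. Its projection is admissible in $S$. Conversely, given a joint move of $C$ in $S'$, every admissible extension of its projection lifts to an admissible extension in $S'$: use these tagged moves for $\mathit{Ag}(O)$, and original moves for the remaining agents. So Eloise can project Abelard's choices and lift her own, for either kind of modality.

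Let $c'=(w',g')$ be the resulting state, and let $m\in M_j$ be live at $\chi$. By (L2), agent $j$ belongs to $\mathit{Ag}(O)$, so it played a move with tag $s_j(\psi)$. Since $s_j(\chi)=\mathsf{run}$, we get

$$g^{c'}_\chi(m)=g'(m)=(g^c_\psi/w')(m).$$

The new positions therefore match. Matched plays unfold the same variables and end at the same literals, so Eloise wins in $S'$.

The upper bound now follows from Theorem 3.1. Applying the first construction to a finite model of $\phi^\flat$ gives the claim about memory. The lower bound is inherited from CTL. ∎

**Corollary 4.2.** *Satisfiability is ExpTime-complete for history-dependent ATLES and ATLDES, for counterfactual ATL with memory, and for formulae of ATL with strategy contexts whose negatively occurring quantifiers are transient.*

## 5 Merging Strategies by Age

Without loyalty, all copies of a strategy may remain relevant. We show that boundedly many suffice: when two copies satisfy the same subformulae, the younger can continue as the older.

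For this purpose we also let $\exists$ bind special atoms. An assignment at $w$ maps such a *bound atom* to a set of histories from $w$. The atom holds if this set contains the one-state history $w$, and residuals are formed as for strategies. Names and bound atoms are together called *symbols*. We write $\equiv$ for equivalence at all configurations of all models.

**Lemma 5.1 (Merging).** *Let $\theta$ be a closed plain formula of size $n$, and let $X$ be a set of symbols occurring in it. In time $2^{O(n)}$ one can compute a set $Y$ of fresh symbols and a closed plain formula $\Theta$ such that*

$$AG\,\exists X.\theta\ \equiv\ \exists Y.\Theta .$$

*Proof.* Put $K=2^n+1$. We use $K$ *slots*, each holding values for $X$. The set $Y$ consists of

- copies $s^i$ of the symbols $s\in X$, for $1\le i\le K$;
- bound atoms $p^i_\psi$, for $1\le i\le K$ and subformulae $\psi$ of $\theta$;
- bound atoms $e_{a,b}$, for $1\le a<b\le K$.

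The atom $e_{a,b}$ says that slot $b$ has just been merged into slot $a$ and that the later slots have moved down. Accordingly, put

$$\pi_{a,b}(i)=\begin{cases}i&i<b,\\ a&i=b,\\ i-1&i>b.\end{cases}$$

Define $\psi^i$ by replacing the symbols of $X$ with their $i$-th copies, and translating modalities by

$$(\heartsuit\chi)^i=\heartsuit^i\Bigl(\bigl(\chi^i\land\bigvee_{a<b,\ i<b}e_{a,b}\bigr)\ \lor\bigvee_{a<b\le i}\bigl(e_{a,b}\land p^{\pi_{a,b}(i)}_\chi\bigr)\Bigr).$$

Here $\heartsuit^i$ is $\heartsuit$ with its names from $X$ replaced by their $i$-th copies. Obtain $\bar\psi^i$ from $\psi^i$ by replacing each free variable $x$ with $p^i_{\mathrm{fix}(x)}$, where $\mathrm{fix}(x)$ is the fixpoint formula binding $x$. Let

$$\Theta=AG\Bigl(\text{``exactly one $e_{a,b}$ holds''}\ \land\ p^K_\theta\ \land\bigwedge_{i,\psi}(p^i_\psi\to\bar\psi^i)\Bigr).$$

Its size is polynomial in $K$.

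Fix a configuration $(w,g)$, and call the histories from $w$ *nodes*. At a node $h$, the symbols outside $X\cup Y$ have the values given by $g/h$. A *labelling* at $h$ gives values to $X$ at the last state of $h$. Its *type* is the set of subformulae from which Eloise wins the evaluation game of $\theta$ at $h$ with these values. There are fewer than $K$ types.

**Left to right.** Choose at every node $h$ a labelling $\lambda_h$ satisfying $\theta$. We fill the slots at each node with labellings $\lambda^1_h,\dots,\lambda^K_h$. At the root all slots hold $\lambda_w$, and an arbitrary $e_{a,b}$ is made true.

At a child $h'$ of $h$, take the residuals of the $K$ labellings at $h$. Two of them, in slots $a<b$, have the same type. Delete the one in slot $b$, move the later ones down, and put $\lambda_{h'}$ in slot $K$. Make $e_{a,b}$ true at $h'$. The residual of $\lambda^i_h$ now has the same type as $\lambda^{\pi_{a,b}(i)}_{h'}$, and equals it if $i<b$.

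Give $s^i$ at $h$ the value that $\lambda^i_h$ gives to $s$ at the one-state history. Make $p^i_\psi$ true at $h$ if $\psi$ is in the type of $\lambda^i_h$. Then $p^K_\theta$ holds everywhere.

Suppose $p^i_\psi$ holds at $h$. Eloise plays for $\bar\psi^i$ by copying her winning strategy for $\psi$ under $\lambda^i_h$. After a modal step with $i<b$, slot $i$ holds the residual labelling, and she continues with the first disjunct. After a modal step with $i\ge b$, she chooses the disjunct for $e_{a,b}$, which is true by equality of types. If the play reaches the atom replacing a free variable, that atom is true because the copied play stays in her winning region. All other plays are copies of plays that she wins. So $\Theta$ holds.

**Right to left.** Fix values for $Y$ satisfying $\Theta$. Define a labelling $\lambda_{h,i}$ at $h$ by following slot $i$. That is, start with the index $i$, and on entering a node where $e_{a,b}$ holds, apply $\pi_{a,b}$ to the current index. At each node use the copies with the current index.

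We claim that whenever $p^i_\psi$ holds at $h$, the subformula $\psi$ belongs to the type of $\lambda_{h,i}$. The proof is by induction on $i$ and, for fixed $i$, on the distance of $\psi$ from the root of $\theta$.

Since $\bar\psi^i$ holds at $h$, Eloise can copy a winning strategy for it. The two plays agree until one of two things happens:

- The index drops to some $i'<i$ on entering a subformula $\chi$. Then $p^{i'}_\chi$ holds, and the outer induction hypothesis applies.
- The play reaches a variable $x$ that is free in $\psi$. Then $p^i_{\mathrm{fix}(x)}$ holds. As $\mathrm{fix}(x)$ lies strictly above $\psi$, the inner induction hypothesis applies.

In both cases she has reached a winning position. If neither happens, she wins because she wins the copied play. This proves the claim. Since $p^K_\theta$ holds everywhere, $\lambda_{h,K}$ witnesses $\exists X.\theta$ at every node $h$. ∎

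Write $\exp_d$ for the $d$-fold exponential, with $\exp_0(n)=n$.

**Lemma 5.2 (Prenex form).** *Let $\theta$ be a closed formula of size $n$ that satisfies (S1), contains no $\downarrow$, and nests $\exists$ at most $d$ deep. For fixed $d$, one can compute in time $\exp_d(n^{O(1)})$ an equivalent formula $\exists Y.\theta'$ with $\theta'$ plain.*

*Proof.* The case $d=0$ is trivial. Otherwise, let $\exists X_i.\theta_i$ be the maximal $\exists$-subformulae, for $1\le i\le r$. They are closed by (S1). Replace them by fresh bound atoms $q_i$, obtaining a plain formula $\theta_0$. Then

$$\theta\equiv\exists\{q_1,\dots,q_r\}.\Bigl(\theta_0\land\bigwedge_i AG\,\exists X_i.(q_i\to\theta_i)\Bigr).$$

The implication from right to left is monotonicity. For the converse, let $q_i$ mark the histories at which $\exists X_i.\theta_i$ holds. This suffices because the evaluation of $\theta_0$ visits only configurations determined by a history.

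By induction, replace each $\theta_i$ by a prenex form and merge its quantifier with $\exists X_i$. Apply Lemma 5.1 to each conjunct, and move the quantifiers over fresh symbols to the front. This costs one further exponential. ∎

## 6 Stratified Satisfiability

**Theorem 6.1.** *For every $k\ge1$, satisfiability of stratified formulae of depth at most $k$ is $(k+1)$-ExpTime-complete. Every satisfiable stratified formula has a finite model.*

*Proof.* We treat the two bounds in turn.

**Upper bound.** By prefixing $\downarrow$ on its live names, we may assume that the input $\phi$ begins with a start operator and has no live name. Let $\phi=\sigma_1,\dots,\sigma_r$ be the subformulae that begin with a start operator and have no live name. Their truth depends only on the state, and by (S2) they include all $\downarrow$-subformulae.

Take fresh ordinary atoms $q_i$. Let $\theta_i$ be the argument of $\sigma_i$, with the maximal $\sigma_l$ inside it replaced by $q_l$. If $\sigma_i$ begins with $\exists X$, also rename the names in $X$ to fresh names private to $i$. Let $Z$ contain all names in the $\theta_i$, and put

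$$\phi^*=q_1\land AG\,\exists Z.\bigwedge_i(q_i\to\theta_i).$$

Given a model of $\phi$, interpret $q_i$ by the truth of $\sigma_i$. At a state $w$, use $\iota^w$ for the original names, and witnesses of the true $\exists$-formulae for the private names. This satisfies $\phi^*$.

Conversely, given a model of $\phi^*$, choose a witness for $Z$ at each reachable state $w$, and use its values on the original names as $\iota^w$. By induction from inner to outer subformulae, $q_i$ implies $\sigma_i$ at every reachable state. So $\phi$ holds on the same game structure.

The formula $\phi^*$ has no $\downarrow$ and nests $\exists$ at most $k$ deep. By Lemma 5.2, it is equivalent to some $\exists Y.\Theta$ with $\Theta$ plain and of $k$-fold exponential size. By Remark 2.3, this is satisfiable exactly when $\Theta$ has a history-free model, with bound atoms read as ordinary atoms. Theorem 3.1 gives the time bound and a finite model.

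**Lower bound.** We first use bound atoms to measure long distances, following [18]. Put $N_1=2^n$ and $N_{k+1}=N_k2^{N_k}$. We construct formulae $R_k$ over sets $Z_k$ of bound atoms, with a distinguished $z_k\in Z_k$, such that

- some values of $Z_k$ satisfy $R_k$, at any state of any structure;
- under any such values, $z_k$ holds exactly after a multiple of $N_k$ steps.

The formula $R_1$ says that $n$ atoms form a binary counter, which starts at zero and increases modulo $2^n$ in each step, and that $z_1$ marks the value zero. It is plain and has polynomial size.

Given $R_k$, add fresh atoms $c$, $r$, $z_{k+1}$ to obtain $Z_{k+1}$. The atom $z_k$ cuts paths into blocks of length $N_k$. Each block holds a number with digits $c$, least significant first, and carries $r$. Define

$$\begin{aligned}
\mathsf{Next}_k\,\alpha&=\Box\,\mu x.\bigl((z_k\land\alpha)\lor(\neg z_k\land\Box x)\bigr),\\
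\mathsf{Zero}&=\neg c\land\Box\,\mu x.\bigl(z_k\lor(\neg c\land\Box x)\bigr),\\
\mathsf{Carry}&=(z_k\to r)\land(r\land c\to\Box r)\land\bigl(\neg(r\land c)\to\Box(z_k\lor\neg r)\bigr),\\
\mathsf{Inc}&=\exists Z_k.\bigl(R_k\land(c\oplus r\to\mathsf{Next}_k\,c)\land(\neg(c\oplus r)\to\mathsf{Next}_k\,\neg c)\bigr),\\
R_{k+1}&=R_k\land\mathsf{Zero}\land AG\bigl(\mathsf{Carry}\land\mathsf{Inc}\land(z_{k+1}\leftrightarrow z_k\land\mathsf{Zero})\bigr),
\end{aligned}$$

where $\oplus$ is exclusive or. The quantifier in $\mathsf{Inc}$ restarts the measurement. Thus $\mathsf{Inc}$ says that the digit $N_k$ steps later is $c\oplus r$, on all paths. Consequently the blocks count upwards from zero modulo $2^{N_k}$, and $z_{k+1}$ has period $N_{k+1}$. For fixed $k$, the formula $R_k$ has polynomial size and nests $\exists$ exactly $k-1$ deep.

Alternating $k$-fold exponential space equals $(k+1)$-ExpTime [6]. So take an alternating machine using space at most $N_k$, with $n$ polynomial in the input length. We encode its computation trees in the standard way [23]. Branches list configurations cell by cell, in blocks of length $N_k$. Ordinary atoms record the content $a$ of a cell, its content $\mathit{old}_a$ in the preceding configuration, and the transition just taken.

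A plain formula $\mathsf{Comp}$ of polynomial size, using $z_k$ to locate the blocks, states the following:

- The first block is the initial configuration.
- In each later block, the recorded transition is constant and applicable. It determines each cell from the old contents of that cell and its neighbours.
- At the end of a block there is a successor for some applicable transition, or for each one if the configuration is universal. For this test, the scanned symbol and the control state are copied forward within the block.
- Every branch reaches an accepting configuration, which then repeats.

It remains to link consecutive configurations. The machine accepts if and only if

$$\exists Z_k.(R_k\land\mathsf{Comp})\ \land\ AG\,\exists Z_k.\Bigl(R_k\land\bigwedge_a(a\to\mathsf{Next}_k\,\mathit{old}_a)\Bigr)$$

is satisfiable.

Finally, replace each bound atom $z$ by $[\emptyset,m_z]\,b$, where $m_z$ is a fresh name of one fixed agent and $b$ is a fresh ordinary atom. In any model, an assignment to the names induces values for the bound atoms. Conversely, take the product of an accepting computation tree with $\{0,1\}$. Let that agent choose both the successor and a bit, and let $b$ display the bit. Then all values of the bound atoms are induced by strategies. The resulting formula is stratified of depth $k$, and it is satisfiable exactly when the machine accepts. ∎

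## 7 Beyond Stratification

**Theorem 7.1.** *Satisfiability and finite satisfiability are undecidable, already with one agent and two names, for each of the following classes:*

1. *formulae without $\exists$ that satisfy (S1);*
2. *formulae without $\downarrow$, which satisfy (S2) vacuously.*

*Proof.* Let $T$ be a finite set of tiles with relations $H,V\subseteq T^2$. A *tiling* is a map $\gamma:\mathbb N^2\to T$ with $(\gamma(i,j),\gamma(i+1,j))\in H$ and $(\gamma(i,j),\gamma(i,j+1))\in V$. Existence of a tiling is undecidable [4]. By König's lemma, a tiling exists if arbitrarily large squares can be tiled.

Represent tiles by mutually exclusive propositional formulae, and let $b$ be a further atom. A name $m$ *announces* the tile $\tau$ if $A(m,\tau)=[\emptyset,m]\,\tau$ holds. At most one tile is announced at a time. For a relation $R\subseteq T^2$, put

$$\begin{aligned}
\mathsf{Col}(m)&=AG\bigvee_\tau\Bigl(A(m,\tau)\land\Box\bigl(b\to\bigvee_{(\tau,\tau')\in V}A(m,\tau')\bigr)\Bigr),\\
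\mathsf{Rel}_R(m,m')&=AG\bigvee_{(\tau,\tau')\in R}\bigl(A(m,\tau)\land A(m',\tau')\bigr).
\end{aligned}$$

For each class we give a formula that has a finite model if a tiling exists, and all of whose models yield a tiling.

**Class 1.** Take the conjunction of $\neg b\land AG(\Diamond b\land(b\lor\Diamond\neg b))$ and

$$AG\Bigl(\neg b\to\ \downarrow\!\{m,m'\}.\bigl(\mathsf{Col}(m)\land\mathsf{Rel}_=(m,m')\land\Box(\neg b\to\ \downarrow\! m'.\mathsf{Rel}_H(m',m))\bigr)\Bigr).$$

In any model and for any $n$, there is a path $u_n\dots u_0v_1v_2\dots$ from the initial state, with $b$ false at the $u_i$ and true at the $v_j$. Let $\gamma(i,j)$ be the tile announced by $m$, started at $u_i$, after the history $u_i\dots u_0v_1\dots v_j$. Then $\mathsf{Col}$ gives the vertical constraints. By $\mathsf{Rel}_=$, the name $m'$ started at $u_i$ announces the same tile. So $\mathsf{Rel}_H$, applied with $m$ started at $u_{i+1}$, gives the horizontal constraints. We have tiled a strip of arbitrary width.

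Conversely, given a tiling $\gamma$, take the states $T\times\{0,1\}$, with the second component giving $b$. The agent chooses the next state, except that the bit cannot return from 1 to 0. After a history with bit sequence $0^{i+1}1^j$, let both names move to $(\gamma(i,j),1)$. The formula holds at every state with bit 0.

**Class 2.** Take

$$AG\,b\ \land\ \exists m.\,\nu x.\Bigl(\mathsf{Col}(m)\land\exists m'.\bigl(\mathsf{Rel}_H(m,m')\land\exists m.(\mathsf{Rel}_=(m,m')\land\Box x)\bigr)\Bigr).$$

Given a model, follow a winning strategy of Eloise along any infinite path, with Abelard always returning to $x$. Let $\gamma(i,t)$, for $t\ge i$, be the tile announced at time $t$ by the strategy that $m$ holds on entering the loop at time $i$. The three constraints show that $\gamma$ tiles the region $t\ge i$, which contains arbitrarily large squares.

Conversely, given a tiling, let the states and moves be the tiles, with each move leading to the state of the same name and $b$ true everywhere. Eloise wins by choosing strategies that announce the successive columns of the tiling. ∎

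## 8 Conclusions

Memory in explicit strategies does not raise the complexity of satisfiability as long as commitments are loyal. In particular, history-dependent ATLES is ExpTime-complete, and its model checking problem under open interpretation is PSpace-complete. Allowing strategies to be suspended and resumed costs exactly one exponential per level of stratified nesting. Neither stratification condition can be dropped.

We have not addressed axiomatization. The translation of Section 4 reduces validity in history-dependent ATLES to validity in a history-free logic with additional names. A complete calculus in the original language, which cannot refer to the continuation of a running strategy, remains to be found. It would also be useful to know the exact complexity of the loyal fragment when arbitrary LTL goals are allowed.

## A Appendix: Model Checking Details

### Proof of Theorem 2.9(1)

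**Upper bound.** Let $\theta_1,\dots,\theta_r$ be the subformulae that begin with a path quantifier. Enumerate all candidates $E_1,\dots,E_r\subseteq W$ for their extensions. Each candidate determines an extension for every subformula, and we keep those under which the input formula holds at the given state.

The assignments $\iota^w$ for different $w$ can be chosen independently. By induction on subformulae, a candidate is therefore realized by some interpretation exactly when the following holds for every $w$: some assignment at $w$ gives each $\theta_i$ its proposed truth value at $w$, with the arguments of $\theta_i$ read from the candidate.

Each of these $r$ requirements is an *obligation* of one of the forms

$$\heartsuit A,\qquad \mu x.\,B\lor(A\land\heartsuit x),\qquad \nu x.\,B\lor(A\land\heartsuit x),$$

with $A,B\subseteq W$. For a false $\theta_i$ we use the dual modality. For example, the negation of $\alpha U\beta$ has the third form, with $A$ the extension of $\neg\beta$ and $B$ that of $\neg\alpha\land\neg\beta$.

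Consider a game with positions $(u,\Gamma)$, where $u$ is a state and $\Gamma$ is a set of obligations. It starts at $w$ with all $r$ obligations. A round proceeds as follows.

1. Fixpoint obligations with $u\in B$ are removed. If a remaining one has $u\notin A$, Eloise loses.
2. Eloise picks a move at $u$ for every name. For each remaining obligation $\xi$, she picks a set $Z_\xi\subseteq W$ such that the modality of $\xi$ holds at $u$ with target $Z_\xi$, given these moves. For an obligation $\heartsuit A$, she must pick $A$. If she cannot do this, she loses.
3. Abelard picks any outcome $u'$ of $u$. The new set consists of the remaining fixpoint obligations $\xi$ with $u'\in Z_\xi$.

Eloise wins an infinite play if eventually no $\mu$-obligation is left.

Suppose an assignment satisfies all obligations. Eloise plays its moves. She lets $Z_\xi$ consist of the outcomes at which $\xi$ holds under the residual assignment, and for a $\mu$-obligation she keeps only those where it holds at an earlier approximation stage. This strategy wins.

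Conversely, a winning strategy defines an assignment, because Abelard's choices are exactly the histories from $w$. The obligations $\heartsuit A$ hold by the first round. For a fixpoint obligation $\xi$, the histories at which $\xi\in\Gamma$ form a post-fixpoint of its defining operator. This suffices for $\nu$. For $\mu$, these histories form a tree without infinite branches, so they lie in the least fixpoint by well-founded induction.

The set $\Gamma$ can only shrink, so a position repeats within $|W|(r+1)+1$ rounds. Stop at the first repetition, and let Eloise win if the repeated position has no $\mu$-obligation. The original game is a Büchi game and hence positionally determined. A positional winning strategy for either player also wins the shortened game, because the opponent could repeat any cycle forever. So both games have the same winner.

Moves have polynomial size and can be checked in polynomial time from the outcome tables. The shortened game is therefore solvable in alternating polynomial time, which equals PSpace [6].

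**Lower bound.** Take a quantified Boolean formula with clauses $c_1,\dots,c_r$. Build a game structure with an initial state followed by one layer of two states for each variable, representing its literals. Agent 1 chooses the literals of existential variables and agent 2 those of universal variables. The last layer is absorbing. The atom $c_i$ holds at the literals of the $i$-th clause. For a name $m$ of agent 1, the formula

$$\bigwedge_i\langle\!\langle\emptyset,m\rangle\!\rangle(\top\,U\,c_i)$$

holds initially under some interpretation exactly when agent 1 has a strategy satisfying all clauses. This is the case exactly when the quantified Boolean formula is true. ∎

### Proof of Theorem 2.9(2)

Given a tiling problem $(T,H,V)$, take the states $a$, $b$, $q$ and all pairs $(\tau,\tau')\in T^2$. Each state is identified by an atom. Agent 3 moves from $a$ to $a$, $b$ or $q$, and from $b$ to $b$ or $q$. At $q$, agents 1 and 2 choose tiles $\tau$ and $\tau'$, and the outcome is the absorbing state $(\tau,\tau')$. There are no other choices.

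Let $m_1,m_2$ be names of agents 1 and 2. Put $\heartsuit_1=[\emptyset,m_1]$ and $\heartsuit_{12}=[\emptyset,(m_1,m_2)]$, and define

$$P_R=a\lor b\lor q\lor\bigvee_{(\tau',\tau)\in R}(\tau,\tau'),\qquad \mathsf{Out}_\tau=\heartsuit_1\Bigl(q\to\heartsuit_1\bigvee_{\tau'}(\tau,\tau')\Bigr).$$

Consider $\downarrow\! m_1.(\phi_1\land\phi_2\land\phi_3)$, where

$$\begin{aligned}
\phi_1&=\ \downarrow\! m_2.\,G_{\heartsuit_{12}}P_=,\\
\phi_2&=\heartsuit_1\bigl(a\to\ \downarrow\! m_2.\,G_{\heartsuit_{12}}P_H\bigr),\\
\phi_3&=G_{\heartsuit_1}\Bigl(a\lor b\to\bigvee_\tau\bigl(\mathsf{Out}_\tau\land\heartsuit_1(b\to\bigvee_{(\tau,\tau')\in V}\mathsf{Out}_{\tau'})\bigr)\Bigr).
\end{aligned}$$

This is the translation of a formula of counterfactual ATL, and it is loyal.

An interpretation amounts, as far as this formula at $a$ is concerned, to two arbitrary maps

$$\gamma_l(i,j)=\iota^a(m_l)(a^{i+1}b^jq),\qquad l=1,2.$$

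The formula $\phi_1$ says that $\gamma_1=\gamma_2$. In $\phi_2$ the second commitment begins one step after the first, so it says that $(\gamma_2(i,j),\gamma_1(i+1,j))\in H$ for all $i,j$. The formula $\phi_3$ says that $(\gamma_1(i,j),\gamma_1(i,j+1))\in V$ for all $i,j$. Hence the formula holds at $a$ under some interpretation if and only if a tiling exists. ∎
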